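\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Stationary harmonic maps across an anisotropic interface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Wang proved partial regularity for stationary harmonic maps on a domain with a piecewise Lipschitz metric, assuming that the two limits of the metric on the interface are conformal. We show that no such assumption is needed in dimension three. In dimension $n\ge4$ we identify a conformal invariant $\omega$ of the jump. Partial regularity holds for all closed targets when $\omega<1$. For every piecewise constant metric with $\omega>1$ there is a stationary harmonic map that is discontinuous on a set of positive $(n-1)$-dimensional measure.
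\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain which a $C^{1,1}$ hypersurface $\Gamma$ divides into two parts $\Omega^\pm$. Let $g$ be a Riemannian metric that is Lipschitz up to $\Gamma$ from either side, with one-sided limits $g^\pm$ on $\Gamma$. Let $(N,h)\subset\R^k$ be a smooth closed Riemannian manifold. We sum over repeated indices and put $a=\sqrt{\det g}\,g^{-1}$. The energy density and the stress tensor of $u\in H^1(\Omega,N)$ are
\[
e=a^{ij}\langle\partial_iu,\partial_ju\rangle,\qquad T^i_j=e\,\delta^i_j-2a^{il}\langle\partial_lu,\partial_ju\rangle .
\]

\begin{definition}\label{d:stat}
The map $u$ is \emph{weakly harmonic} if
\begin{equation}\label{hm}
\dv(a\nabla u)+a^{ij}A(u)(\partial_iu,\partial_ju)=0
\end{equation}
in distributions, where $A$ is the second fundamental form of $N$. It is \emph{stationary} if it is also critical for the domain variations that preserve $\Omega^\pm$, that is, if
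\begin{equation}\label{st}
\int_{\Omega\setminus\Gamma}\big(T^i_j\,\partial_iY^j+Y^l\partial_la^{ij}\langle\partial_iu,\partial_ju\rangle\big)=0
\end{equation}
for all compactly supported Lipschitz vector fields $Y$ tangent to $\Gamma$.
\end{definition}

This is the notion of Li and Wang \cite{LW}, in the form in which they use it \cite[Proposition 2.2]{LW}. For smooth metrics, Evans \cite{E} (for spheres) and Bethuel \cite{B} proved that stationary harmonic maps are regular outside a closed $H^{n-2}$-null set; see also Rivi\`ere--Struwe \cite{RS}. Li and Wang extended this to the present setting, with Lipschitz and piecewise $C^{1,\alpha}$ regularity for some $\alpha$, under the jump condition
\begin{equation}\label{jump}
g^+(x)\ \text{is a multiple of}\ g^-(x)\quad\text{for all }x\in\Gamma .
\end{equation}
The condition gives them a monotonicity formula on balls centered on $\Gamma$. We know of no later weakening of it. We replace it by a condition on the following number.

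\begin{definition}\label{d:om}
Let $\gamma^\pm$ be inner products on a vector space of dimension at least two. Let $\mathcal P$ be the set of endomorphisms $P=P_++P_-$ with $\tr P=1$, where $P_\pm$ is self-adjoint and nonnegative for $\gamma^\pm$. Define
\[
\omega(\gamma^+,\gamma^-)=\max\{s\in\R:\ \dim\ker(P-sI)\ge2\ \text{for some }P\in\mathcal P\}.
\]
For $x\in\Gamma$, $\omega(x)$ denotes this number for the restrictions $\gamma^\pm$ of $g^\pm(x)$ to $T_x\Gamma$.
\end{definition}

\begin{theorem}\label{thm1}
Let $u\in H^1(\Omega,N)$ be a stationary harmonic map on $(\Omega,g)$. If $n\ge4$, assume that $\omega(x)<1$ for $H^{n-2}$-almost every $x\in\Gamma$. Then there is a relatively closed set $\Sigma\subset\Omega$ with $H^{n-2}(\Sigma)=0$ such that, for every $0<\alpha<1$,
\[
\mathrm{(i)}\ u\in\mathrm{Lip}_{\rm loc}(\Omega\setminus\Sigma,N),\qquad
\mathrm{(ii)}\ u\in C^{1,\alpha}_{\rm loc}\big((\Omega^\pm\cup\Gamma)\setminus\Sigma,N\big).
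\]
\end{theorem}

Under (\ref{jump}), and always when $n=3$, one has $\omega=\frac12$. More generally, let $\kappa$ be the ratio of the largest to the smallest eigenvalue of $\gamma^-$ relative to $\gamma^+$. Then $\omega<1$ whenever
\begin{equation}\label{kap}
\kappa<(1+\sqrt2)^8\approx1154,
\end{equation}
and also, for any $\kappa$, whenever $\gamma^-$ differs from a multiple of $\gamma^+$ by a form of rank one. The normal and mixed components of $g^\pm$ are unrestricted. Our second result shows that the threshold $\omega=1$ is the right one.

\begin{theorem}\label{thm2}
Let $n\ge4$, $\Omega=B_1$ and $\Gamma=B_1\cap\{x_n=0\}$. Let $g$ be constant on each side of $\Gamma$, with $\omega>1$. For every $\epsilon>0$ there are a smooth closed manifold $(N,h)$ and a stationary harmonic map $u:(\Omega,g)\to(N,h)$ that is essentially discontinuous at every point of a set $\Sigma\subset\Gamma$ with $H^{n-1}(\Gamma\setminus\Sigma)<\epsilon$.
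\end{theorem}

Such metrics exist for all $n\ge4$, and for $n\ge5$ the constant in (\ref{kap}) cannot be increased (Proposition \ref{p:om}). We do not decide the borderline case $\omega=1$.

The proof of Theorem \ref{thm1} uses no monotonicity formula across $\Gamma$. Its substitute is an entropy inequality, which shows that little energy lives at high density. Here we follow the proof of the anisotropic Michael--Simon inequality by De Philippis, Gennaioli, Pigati and Rindler \cite{DGPR}, which builds on Gennaioli--Rindler \cite{GR}; see also Firester--Tsiamis \cite{FT}. We add a weight and a term that discards energy far from $\Gamma$, and we keep a positive term that controls the height excess.

For a general target this is not enough. Energy could also concentrate at low density, in long geodesic necks of the kind that occur in the energy identity of Naber and Valtorta \cite{NV}. We exclude these by three estimates. A neck must be fed by energy at high density; this refines the gauge argument of \cite{H,B,R,RS}. Energy at high density is small compared with the tilt excess; this is related to Allard's constancy lemma \cite{A} and to Lin's slicing argument \cite{L}. Finally, the tilt excess is controlled by the height excess, through a two-phase version of Allard's Caccioppoli inequality \cite{A}.

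For Theorem \ref{thm2} we prescribe the stress tensor first and construct the target metric afterwards, using the conservation law of Baird and Eells \cite{BE}. Jiang, Li and Yu \cite{JLY} recently corrected target metrics in a similar way to prescribe $H^{n-2}$-null singular sets for smooth domain metrics. In one case we also use their singular map.

In \S2 we choose coordinates and estimate $\omega$. The entropy inequality is in \S3, the gauge argument in \S4, and the two tilt estimates in \S5. Theorems \ref{thm1} and \ref{thm2} are proved in \S6 and \S7.

\section{The invariant $\omega$ and normal coordinates}

The number $\omega$ depends only on the conformal classes of $\gamma^\pm$. It is upper semicontinuous, by compactness of $\mathcal P$. In a plane a double eigenvalue forces $P=I/2$, so $\omega=\frac12$ when $n=3$.

\begin{prop}\label{p:om}
\emph{(i)} $\frac12\le\omega\le\frac18(\kappa^{1/8}+\kappa^{-1/8})^2$. The upper bound is attained if both extreme eigenvalues of $\gamma^-$ relative to $\gamma^+$ are multiple. It is less than $1$ exactly when (\ref{kap}) holds.

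\emph{(ii)} If $\gamma^--c\gamma^+$ has rank one for some $c>0$, then $\omega<1$.

\emph{(iii)} $\omega$ is unbounded on pairs of inner products on $\R^3$.
\end{prop}

\begin{proof}
Choose coordinates with $\gamma^\pm=D^{\pm2}$, $D=\diag(e^{\theta_i})$, and put $\theta=\max\theta_i-\min\theta_i=\frac14\log\kappa$. Then $P_\pm=D^{\mp1}S_\pm D^{\pm1}$ with $S_\pm$ symmetric and nonnegative.

(i) The lower bound is clear. Let $\Pi$ be the Euclidean projection onto a plane in $\ker(P-\omega I)$. Since $2\Pi-I$ is an isometry, Kantorovich's inequality gives, for unit vectors $v$,
\[
\langle\Pi D^{-1}v,Dv\rangle\le\tfrac12\big(1+|Dv||D^{-1}v|\big)\le\tfrac12(1+\cosh\theta).
\]
Hence $2\omega=\tr(P\Pi)\le\frac12(1+\cosh\theta)$, which is the stated bound. For equality, take two disjoint pairs of coordinates, each with $\theta_i-\theta_j=\theta$, and let $S_\pm=\frac18\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ on each pair.

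(ii) A plane in $\ker(P-\omega I)$ contains a line in the kernel of $\gamma^--c\gamma^+$. The orthogonal projection $\Pi$ onto this line is the same for $\gamma^+$ and $\gamma^-$. So $\omega=\tr(P\Pi)\le1$. Equality would force $P=\Pi$, whose eigenvalue $1$ is simple.

(iii) Take $\theta_i=is$, $P_{ii}=\frac13$, and $P_{ij}=-\frac16\cosh s$ for $i\neq j$. The matrix $S_\pm=\big(P_{ij}/(2\cosh(\theta_i-\theta_j))\big)$ is diagonally dominant, so $P\in\mathcal P$. Its double eigenvalue is $\frac13+\frac16\cosh s$.
\end{proof}

Put $d=n-1$ and $m=n-2$. Flatten $\Gamma$ near a given point by a $C^{1,1}$ chart, and write $z=(x,y)\in\R^d\times\R$ and $x=(x,0)$. Let $b_\pm^s$ be the mollification at scale $s$ of $x\mapsto a(x,0\pm)e_n$. The map $(x,y)\mapsto(x,0)+y\,b_\pm^{|y|}(x)$, $\pm y\ge0$, is locally bi-Lipschitz, is $C^{1,1}$ on each side, and fixes $\Gamma$. Definition \ref{d:stat} is invariant under such maps. In the new coordinates
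\begin{equation}\label{normal}
a(x,0\pm)=\diag(A_\pm(x),1),
\end{equation}
where $A_\pm^{-1}$ is a positive multiple of $\gamma^\pm$.

In \S\S3--6 we work near a point with $\omega<1$. After a dilation we may assume the following. The map $u$ is stationary on $B_1$; $a$ satisfies (\ref{normal}) and is $\ell$-Lipschitz on each side; and $|a-\diag(A^0_\pm,1)|\le\ell$ for a fixed pair $A_\pm^0$ with $\omega<1$. Here $\ell\le1$ is a small constant, chosen in \S3 and \S4. These hypotheses survive rescaling a smaller ball centered on $\Gamma$ to unit size. Constants depend only on $n$, $N$ and $A^0_\pm$. We write
\[
d\mu=|\nabla u|^2dz,\qquad E=\mu(B_1),\qquad\Theta(B_r(z))=\Theta(z,r)=r^{-m}\mu(B_r(z)),
\]
and assume $E>0$. The usual monotonicity inequality holds on balls that miss $\Gamma$ (see \cite[\S2]{LW}). It gives, whenever the larger ball lies in $B_1$,
\begin{equation}\label{mono}
\Theta((x,y),r)\le C_0\,\Theta(x,2\max\{r,|y|\}).
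\end{equation}

On each ball of radius $r$ we have $|a-a_0|\le C\ell r$, where the \emph{frozen matrix} $a_0$ is either constant or of the form $\diag(A_\pm,1)$ with constant $A_\pm$. Affine functions solve $\dv(a_0\nabla v)=0$. Differentiating this equation in $x$ and then solving it for $v_{yy}$ shows that all solutions on a unit ball satisfy
\begin{equation}\label{lin}
\|\nabla v\|_{C^{0,1}(B_{1/2})}\le C\|\nabla v\|_{L^2(B_1)}.
\end{equation}

\section{Entropy inequality}

This section contains the only use of the hypothesis $\omega<1$. For $x\in\Gamma$ define the height excess
\[
H(x,r)=\inf_W\int_{B_r(x)}\Big(\frac{\dist(z,W)^2}{r^2}+\frac{|y|}r+r\Big)d\mu ,
\]
where $W$ ranges over the affine $m$-planes in $\Gamma$.

\begin{theorem}\label{t:ent}
If $\ell$ is small, the following hold.

\emph{(i)} For large $K$, the union of the balls $B_r(x)\subset B_{1/2}$ with $x\in\Gamma$ and $\Theta(x,r)\ge KE$ has $\mu$-measure at most $CE/\log K$.

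\emph{(ii)} $\displaystyle\int_{|x|<1/4}\int_0^{1/4}\min\{1,\Theta(x,r)/E\}^{1/3}H(x,r)\,\frac{dr}{r^n}\,dx\le CE$.
\end{theorem}

\begin{proof}
Fix a cutoff $\psi\in C_c^\infty(B_1)$ equal to $1$ on $B_{3/4}$. We may assume $\mu(B_{3/4})>0$. Let $\varrho\ge|y|$ be a $2$-Lipschitz function, and put $\chi_t=\psi^2t/(t+\varrho^2)$ for $0<t\le1$. Then
\begin{equation}\label{chi}
|\nabla\chi_t|^2\le C\chi_t(1+\partial_t\chi_t),\qquad
|\nabla\chi_t|+t^{-1/2}\chi_t\le\frac{C\sqrt t}{t+y^2}.
\end{equation}
Let $p_t$ be the Gaussian of covariance $tI$ on $\R^d$. With $z'=(x',y')$, define
\[
[f](x,t)=\int p_t(x-x')\chi_t(z')f(z')\,dz',
\]
and put $\rho=[e]$, $v=\nabla\log\rho$ and $M_{ji}=[T^i_j]/\rho$ for $i,j\le d$. The matrix $M$ is bounded. Also
\[
S:=(\partial_t-\tfrac12\Delta)\rho=\int p_t(x-x')\,\partial_t\chi_t\,e\,dz'\ge0,\qquad\iint S\le CE .
\]
Here $\iint$ is the integral over $\R^d\times(0,1)$. The integrations by parts below are justified by the Gaussian decay of $\rho$.

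\step1 Since $|(\partial_t-\frac12\Delta)(\rho M)|\le CS$, the chain rule gives
\[
(\partial_t-\tfrac12\Delta)(\rho|M|^2)=-\rho|\nabla M|^2+O(S).
\]
So $\iint\rho|\nabla M|^2\le CE$. Next use (\ref{st}) with $Y=p_t(x-x')\chi_te_j$, $j\le d$. By (\ref{chi}) and the Cauchy--Schwarz inequality,
\[
\rho\,|\partial_iM_{ji}+M_{ji}v_i|^2=\frac{|\partial_i[T^i_j]|^2}\rho\le C\int_{B_1}p_t(x-x')(1+\partial_t\chi_t)\,d\mu .
\]
Therefore
\begin{equation}\label{sq}
\iint\rho\,\big(|\nabla M|^2+|Mv|^2\big)\le CE .
\end{equation}

\step2 Use (\ref{st}) with $Y=y'p_t(x-x')\chi_te_n$. By (\ref{chi}), $|[T^n_n]|\le C\mathcal E$, where
\[
\mathcal E=\int_{B_1}\big(p_t+\sqrt t\,|\nabla p_t|\big)(x-x')\,\frac{|y'|\sqrt t}{t+y'^2}\,d\mu,
\qquad\iint\frac{\mathcal E}t\le CE .
\]
Let $P^i_j=(A^0_\pm)^{il}\langle\partial_lu,\partial_ju\rangle$, with all indices at most $d$. Up to errors $O(\ell e)$, we have $e=2\tr P-T^n_n$, and the tangential block of $T$ is $eI-2P$. Moreover $[P]$ is a nonnegative multiple of an element of $\mathcal P$. Hence $M^{\mathsf T}$ lies within $C(\ell+\mathcal E/\rho)$ of $I-\mathcal P$.

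Since $\omega<1$, every matrix in the compact set $I-\mathcal P$ has rank at least $d-1$. So if $\ell$ is small, there is $c>0$ such that $M$ has at most one singular value below $c$ wherever $\mathcal E\le c\rho$. Choose a smooth $f:\R\to[0,1]$ that equals $1$ near $0$ and vanishes on $[c^2,\infty)$, and let $Q=f(M^{\mathsf T}M)$. Then
\begin{equation}\label{Q}
0\le Q\le I,\qquad\tr Q\le1+C\mathcal E/\rho,\qquad I-Q=M^{\mathsf T}BM,
\end{equation}
where $B$ is a smooth function of $M$.

\step3 Put $w=\log(\sqrt t\,\rho/E)$ and $\Phi(w)=\log(1+e^{w/3})$, so that $0\le\Phi''\le\Phi'\le1$. Then
\begin{equation}\label{dt}
\frac d{dt}\int\rho\,\Phi=-\frac12\int\rho(\Phi'+\Phi'')|v|^2+\frac1{2t}\int\rho\,\Phi'+\int S(\Phi+\Phi').
\end{equation}
We have $\nabla v=-I/t+\mathcal C/t^2$, where $\mathcal C$ is the covariance of $x'$ under the probability measure $\rho^{-1}p_t(x-x')\chi_te\,dz'$. Integrating $\int\rho\Phi'\,Q:\nabla v$ by parts gives
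\begin{equation}\label{ibp}
\int\rho(\Phi'+\Phi'')\,Qv\cdot v=\frac1t\int\rho\,\Phi'\Big(\tr Q-\frac{Q:\mathcal C}t\Big)-\int\rho\,\Phi'\,\partial_iQ_{ij}v_j .
\end{equation}
To estimate the last term, write $\rho\Phi'v=\nabla F$ with $F=\rho\int_{-\infty}^we^{s-w}\Phi'(s)\,ds\in[0,\rho]$. With $L=M^{\mathsf T}B$, two integrations by parts give
\begin{align*}
-\int\partial_iQ_{ij}\,\partial_jF={}&\int\partial_iL_{il}\,M_{lj}\partial_jF+\int\partial_jM_{lj}\,L_{il}\partial_iF\\
&+\int F\,\big(\partial_iL_{il}\,\partial_jM_{lj}-\partial_jL_{il}\,\partial_iM_{lj}\big).
\end{align*}
Each term is bounded by $C\int\rho(|\nabla M|^2+|Mv|^2)$. Also $(I-Q)v\cdot v\le C|Mv|^2$. Let $\beta^2$ be the minimum of $1$ and the least eigenvalue of $\mathcal C/t$. By (\ref{Q}),
\[
1-\tr Q+Q:\mathcal C/t\ge\beta^2-C\mathcal E/\rho .
\]
Insert (\ref{ibp}) in (\ref{dt}) and integrate in $t$. Since $\Phi\ge0$, and $w\le C$ at $t=1$, we obtain from (\ref{sq})
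\begin{equation}\label{ent}
\iint S\,\Phi(w)+\iint\frac{\rho\,\Phi'(w)\beta^2}t\le CE .
\end{equation}

\step4 For (ii), take $\varrho=|y|$ and $t=r^2$. Then $\sqrt t\,\rho\ge c\,\Theta(x,r)$, and
\[
\rho\beta^2\ge c\,r^{-d-2}\inf_W\int_{B_r(x)}\dist(x',W)^2\,d\mu .
\]
So (\ref{ent}) controls this part of $H$. The remaining part is at most $\int_{B_r(x)}(2|y|/r+r)\,d\mu$, which contributes at most $CE$ by Fubini's theorem.

For (i), enlarge each ball concentrically to the largest radius in $(0,\frac14]$ at which $\Theta\ge KE$. This radius is at most $K^{-1/m}$. Among the enlarged balls choose $B^j=B_{r_j}(x_j)$ so that the $2B^j$ are disjoint and the $10B^j$ cover them all. By maximality, $\mu(10B^j)\le10^m\mu(B^j)$. Take
\[
\varrho=|y|+\sum_j\min\{r_j,(2r_j-|z-x_j|)_+\},
\]
so that $r_j\le\varrho\le2r_j$ on $B^j$. On the disjoint sets $(B^j\cap\Gamma)\times(r_j^2,2r_j^2)$ we have $w\ge\log K-C$ and $S\ge c\,r_j^{-d-2}\mu(B^j)$. Now (\ref{ent}) gives $\sum_j\mu(B^j)\le CE/\log K$.
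\end{proof}

\section{Decay estimate and piecewise $C^{1,\alpha}$-estimate}

We next show that the gradient decays, up to an error measured by the energy at high density. Put $q=(n+1)/n$ and, for $B=B_r(z)$,
\[
D(B)=D(z,r)=\Big(r^{q-n}\int_B|\nabla u|^q\Big)^{1/q}\le C\,\Theta(B)^{1/2}.
\]
Theorem \ref{t:dec} and Corollary \ref{c:reg} use only (\ref{hm}) and the frozen matrices. So they also apply near points off $\Gamma$.

\begin{theorem}\label{t:dec}
There are $\theta\le\frac1{16}$ and $\lambda>0$ such that the following holds if $\ell$ is small. Let $B\subset B_1$ be a ball of radius $r$, and let $\mathcal B$ be a Borel set containing every ball $B'\subset B$ with $\Theta(B')>\lambda$. Then
\[
D(\theta B)\le\theta^{3/4}D(B)+C\big(r^{-m}\mu(B\cap\mathcal B)\big)^{2/3}.
\]
\end{theorem}

\begin{proof}
Call a ball $B$ \emph{slow} if $D(\theta B)>\theta^{3/4}D(B)$. It suffices to prove that slow balls satisfy
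\begin{equation}\label{slow}
\mu(B\cap\mathcal B)\ge c\,r^mD(\theta B)^{3/2}.
\end{equation}
If $\Theta(B)>\lambda$, this holds for some $c=c(\theta,\lambda)$, which we fix. Otherwise $D(\theta B)$ is bounded. By downward induction on $\lfloor\log_2D(\theta B)\rfloor$, we may assume (\ref{slow}) for all slow $B'\subset B$ with $D(\theta B')\ge2D(\theta B)$. Rescale so that $B=B_1$, with $\Theta(B_1)\le\lambda$. Put $D_0=D(B_\theta)$ and $s=KD_0$, where $K$ is large depending on $\theta$.

\step1 Let $O$ be the open set of $z\in B_{3/4}$ with $D(z,r)>s$ for some $r\le\frac14$. For $z\in O$ let $r_z\le\frac14$ be the largest radius with $D(z,r_z)\ge s$. Since $D(z,r)\le r^{1-n/q}\theta^{-3/4}D_0$, the radii $r_z$ are uniformly small for large $K$. The balls $B_{r_z/\theta}(z)$ are slow. Choose disjoint ones $B^i$, of radii $r_i$, with $O\subset\bigcup5B^i$. Then $D(\theta B^i)=s$ and $D(10B^i)\le s$.

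Put $\sigma=\sum r_i^m$. By induction $\mu(B_1\cap\mathcal B)\ge c\,\sigma K^{3/2}D_0^{3/2}$, so we are done if $\sigma\ge K^{-3/2}$. Assume the contrary. We shall prove
\begin{equation}\label{one}
D_0\le C\theta D(B_1)+C_\theta\big(\ell D(B_1)+s\sqrt\lambda+s\sigma\big).
\end{equation}
This is a contradiction if we choose first $\theta$ small, then $K$ large, and then $\lambda$ and $\ell$ small.

\step2 As $(n-q)/q\ge m$, we have
\begin{equation}\label{badq}
\|\nabla u\|_{L^q(\bigcup10B^i)}\le Cs\sigma .
\end{equation}
Let $\chi=\inf_i\chi_i$, where $\chi_i$ is a standard cutoff that vanishes on $5B^i$ and equals $1$ off $10B^i$. Then
\begin{equation}\label{cut}
\int|\nabla\chi|^2\le C\sigma,\qquad\int|\nabla u||\nabla\chi|\le Cs\sigma .
\end{equation}
Put $\delta=\frac12\dist(\cdot,\R^n\setminus O)$, which is small because $|O|$ is. Let $w(z)$ be the mean of $u(z+\delta(z)\xi)$ over $|\xi|<1$. Each map $z\mapsto z+\delta(z)\xi$ is bi-Lipschitz and preserves $O$. So $w\in H^1$, $w=u$ off $O$, and $\|\nabla(u-w)\|_q\le Cs\sigma$.

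For $z\in B_{5/8}$ we also have $\int_{B_r(z)}|\nabla w|\le Csr^{n-1}$. Indeed, let $z'\notin O$ be nearest to $z$. If $r\le\delta(z)/2$, then $|\nabla w|\le CD(z',5\delta(z))/\delta(z)\le Cs/\delta(z)$ on $B_r(z)$. Otherwise the integral is at most $C\int_{B_{Cr}(z')}|\nabla u|$. Thus $[w]_{\mathrm{BMO}(B_{5/8})}\le Cs$. The div-curl lemma \cite{CLMS} and $\mathcal H^1$--BMO duality give
\begin{equation}\label{clms}
\Big|\int\varphi\,\beta\cdot\nabla w\Big|\le Cs\,\|\beta\|_{L^2(B_1)}\|\nabla\varphi\|_2
\end{equation}
whenever $\dv\beta=0$ in $B_1$ and $\varphi\in H_0^1(B_{1/2})\cap L^\infty$.

\step3 Following \cite{R}, write (\ref{hm}) as $-\dv(a\nabla u)=a^{ij}\mathcal A_i\partial_ju$. Here $\mathcal A=\Pi\nabla\Pi-\nabla\Pi\,\Pi$ is skew-symmetric, and $\Pi$ is the projection onto $T_uN$. For $R\in H^1(B_1,SO(k))$ put $\mathcal A^R=(R\mathcal A-\nabla R)R^{\mathsf T}$. As in \cite{H,S}, a minimizer $R$ of $\int a^{ij}\mathcal A^R_i:\mathcal A^R_j$ satisfies
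\begin{equation}\label{gauge}
\begin{gathered}
\dv(a\mathcal A^R)=0,\qquad\|\mathcal A^R\|_2+\|\nabla R\|_2\le C\sqrt\lambda,\\
-\dv(aR\nabla u)=a^{ij}\mathcal A^R_iR\,\partial_ju .
\end{gathered}
\end{equation}

Let $F$ be a matrix field supported in $B_\theta$ with $\|F\|_{n+1}=1$. Note that $q'=n+1$ and $\|F\|_1\le C\theta^{n/q}$. Let $\psi$ be the finite energy solution of $\dv(a_0\nabla\psi)=\dv F$ in $\R^n$, and put $\beta=F-a_0\nabla\psi$. Since $a_0$ depends only on $y$, the estimate $\|\nabla\psi\|_p\le C_p\|F\|_p$ holds for $1<p<\infty$ \cite[Theorem 2.2]{DK}. By (\ref{lin}) and duality, $|\nabla\psi|\le C\|F\|_1$ on $B_{1/2}\setminus B_{1/4}$. After subtracting a constant from $\psi$, we get
\[
|\psi|+|\beta|\le C\theta^{n/q}\ \text{ on }B_{1/2}\setminus B_{1/4},\qquad|\psi|\le C\ \text{ on }B_1 .
\]

Let $\zeta\in C_c^\infty(B_{1/2})$ equal $1$ on $B_{1/4}$. Then $F=\zeta a_0\nabla\psi+\zeta\beta$. By (\ref{badq}) and (\ref{cut}),
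\[
\int R\nabla u\cdot\zeta a_0\nabla\psi=\int R\nabla u\cdot a\nabla(\zeta\chi\psi)+O\big((\theta^{n/q}+\ell)D(B_1)+s\sigma\big).
\]
We have $\nabla u=\nabla w$ a.e.\ where $\chi\ne0$. So by (\ref{gauge}) the integral on the right equals $\int\zeta\chi\psi\cdot a^{ij}\mathcal A^R_iR\,\partial_jw$. This is $O(s\sqrt\lambda)$ by (\ref{clms}). Next, with $\bar R$ the mean of $R$ on $B_1$,
\[
\int R\nabla u\cdot\zeta\beta=\int\zeta\bar R\nabla u\cdot\beta+\int\zeta(R-\bar R)\nabla w\cdot\beta+O(s\sigma).
\]
The first term is $O(\theta^{n/q}D(B_1))$, by integration by parts and Poincar\'e's inequality. The second is $O(s\sqrt\lambda)$ by (\ref{clms}). Taking the supremum over $F$ and multiplying by $\theta^{1-n/q}$ proves (\ref{one}).
\end{proof}

\begin{cor}\label{c:reg}
If every ball in $B=B_r(z)$ has $\Theta\le\lambda$, then $u\in C^{1,\alpha}(\frac12B)$ for all $\alpha<1$, and $r\sup_{\frac12B}|\nabla u|\le CD(B)$.
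\end{cor}

\begin{proof}
Rescale so that $r=1$, and put $D=D(B)\le C$. Theorem \ref{t:dec} with $\mathcal B=\emptyset$ and Morrey's lemma show that $u$ oscillates by at most $CDs^{3/4}$ on balls $B_s\subset\frac78B$. Test (\ref{hm}) with $\zeta^2(u-\bar u)$, where $\zeta$ is a cutoff and $\bar u$ a mean value. This gives $\mu(B_s)\le CD^2s^{m+3/2}$ for small $s$. Let $v$ solve $\dv(a_0\nabla v)=0$ in $B_s$ with boundary values $u$. By the maximum principle,
\[
\int_{B_s}|\nabla(u-v)|^2\le C\big(\operatorname{osc}_{B_s}u+s^2\big)\mu(B_s)\le CD^2s^{n+1/4}.
\]
Apply (\ref{lin}) to $v$ minus an affine function. Campanato's iteration then gives $\|\nabla u\|_{C^{1/8}(\frac34B)}\le CD$. Now $\dv(a\nabla u)$ is bounded, so the last integral is $O(s^{n+2})$. A second iteration gives every $\alpha<1$.
\end{proof}

From now on, let $\mathcal B$ be the union of the balls $B_r(x)\subset B_1$ with $x\in\Gamma$ and $\Theta(x,r)>\lambda/C_0$. Let $\nu$ be the restriction of $\mu$ to $\mathcal B$. By (\ref{mono}), $\mathcal B$ contains every ball in $B_{1/4}$ with $\Theta>\lambda$. If $z=(x,y)\in B_{1/8}\setminus\mathcal B$ and $y\ne0$, then (\ref{mono}) also shows that every ball in $B_{|y|/4}(z)$ has $\Theta\le\lambda$. Hence
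\begin{equation}\label{pt}
|y||\nabla u(z)|\le CD(z,|y|/4)\le CD(x,2|y|).
\end{equation}
For $x\in\Gamma$ put
\[
Z(x,r)=\int_{B_r(x)}\min\{1,y^2|\nabla u|^2\}\,d\mu .
\]

\begin{lemma}\label{l:Z}
If $B_{6r}(x)\subset B_{1/8}$, then $Z(x,r)\le C\nu(B_{2r}(x))+CH(x,r)$.
\end{lemma}

\begin{proof}
Let $G=B_r(x)\setminus\mathcal B$. For $z\in G$ put $\mathcal M(z)=\sup_{s\le r}s^{-m}\nu(B_s(z))\le\lambda$. Iterate Theorem \ref{t:dec} at $z$ from radius $r$ down to radius $|y|$, and use (\ref{pt}). This gives
\[
y^2|\nabla u(z)|^2\le C|y|/r+C\mathcal M(z)^{4/3}.
\]
Balls of radius at most $5r$ centered in $G$ have $\Theta\le\lambda$. So Vitali's lemma gives $\mu(G\cap\{\mathcal M>t\})\le C\nu(B_{2r}(x))/t$. Integrating against $t^{1/3}dt$ over $(0,\lambda)$ yields $\int_G\mathcal M^{4/3}d\mu\le C\nu(B_{2r}(x))$, and the lemma follows.
\end{proof}

\section{Tilt excess estimates}

For $x\in\Gamma$ define the tilt excess
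\[
X(x,r)=\inf_W\int_{B_r(x)}|\nabla^Wu|^2,
\]
where $\nabla^W$ is the gradient along an $m$-dimensional subspace $W\subset\Gamma$. We bound $X$ from above and from below.

\begin{theorem}\label{t:cac}
There is $\Lambda>1$ such that $X(x,r)\le CH(x,\Lambda r)+CZ(x,\Lambda r)$ whenever $B_{\Lambda r}(x)\subset B_1$.
\end{theorem}

\begin{proof}
Rescale $B_r(x)$ to $B_1$, and write $H$ and $Z$ for the rescaled quantities on $B_\Lambda$. The term $r$ in the definition of $H$ will pay for replacing $a$ by $a_0=\diag(A_\pm(x),1)$. Let $W$ be the optimal plane for $H$. If $W$ misses $B_2$, then $X\le\mu(B_1)\le CH$. Otherwise move the origin to a point of $W\cap B_2$.

\step1 Take linear coordinates $(t,s)\in\R^m\times\R$ on $\Gamma$ with $W=\{s=y=0\}$. After dilating $y$ on each side, the frozen energy density is
\[
e_0=c_\pm\big(|u_y|^2+|u_s+u_b|^2+B_\pm\nabla_tu\cdot\nabla_tu\big),\qquad u_b=b_\pm\cdot\nabla_tu,
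\]
with $c_\pm>0$ and $B_\pm$ positive definite. A shear of $t$ along $s$ arranges that $c_+b_+=-c_-b_-=:\beta$. These changes have bounded distortion, which determines $\Lambda$.

Let $\phi=\phi_1(t)\phi_2(s)\phi_2(y)$ be a cutoff, even in $y$, that equals $1$ on a box centered at the origin and containing the original unit ball. On a box containing its support we have, for a constant $\bar u$,
\begin{equation}\label{poin}
\int|u-\bar u|^2\le C\int(s^2+y^2)|\nabla u|^2\le CH .
\end{equation}
This follows from Hardy's inequality in the variables $(s,y)$ and Poincar\'e's inequality away from $W$.

Put $V=\phi(u-\bar u)$. Let $U$ be the finite energy solution of the frozen linear equation in each half-space with $U=V$ on $\Gamma$, and let $R=V-U$. Then $|R|\le C$, and $\|R/y\|_2\le2\|\nabla R\|_2$ by Hardy's inequality. We have
\[
\int a_0\nabla R\cdot\nabla R=\int a_0\nabla u\cdot\nabla(\phi R)+\int(u-\bar u)\,a_0\nabla\phi\cdot\nabla R-\int R\,a_0\nabla u\cdot\nabla\phi .
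\]
By (\ref{hm}) and (\ref{poin}), this is at most $C\int\phi|R||\nabla u|^2+C\sqrt H\|\nabla R\|_2$. Splitting according to whether $|y||\nabla u|>1$, we get $\int\phi|R||\nabla u|^2\le CZ+C\sqrt Z\|\nabla R\|_2$. Thus
\begin{equation}\label{R}
\|\nabla R\|_2^2\le C(H+Z).
\end{equation}

\step2 Let $\xi=(\tau,\sigma)$ be dual to $(t,s)$, and let $\hat f$ be the Fourier transform of $V|_\Gamma$. Then $\hat U=\hat fe^{-F_\pm|y|}$, where
\[
F_\pm=\big((\sigma+b_\pm\cdot\tau)^2+B_\pm\tau\cdot\tau\big)^{1/2}.
\]
So $J:=\|\nabla_tU\|_2^2$ is comparable to $\int|\hat f|^2|\tau|^2/|\xi|$. A tilde will denote reflection in $y$. Since $|F_+-F_-|\le C|\tau|$,
\begin{equation}\label{refl}
\|U_s-\tilde U_s\|_2^2\le CJ .
\end{equation}
Consider the quadratic form
\[
\mathcal Q(\nabla u)=c_\pm\big((u_s+u_b)\cdot u_b+B_\pm\nabla_tu\cdot\nabla_tu\big).
\]
With $F=c_+F_++c_-F_-$, Plancherel's theorem gives $\int\mathcal Q(\nabla U)=\frac12\int|\hat f|^2\,\tau\cdot\nabla_\tau F$. The function $F$ is convex. Also $F(0,\sigma)\le\sum_\pm c_\pm|\sigma+b_\pm\cdot\tau|$, because $\sum_\pm c_\pm b_\pm=0$. Hence
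\[
\tau\cdot\nabla_\tau F\ge F(\tau,\sigma)-F(0,\sigma)\ge\sum_\pm c_\pm\frac{B_\pm\tau\cdot\tau}{2F_\pm},
\]
and so $\int\mathcal Q(\nabla U)\ge cJ$.

On each side $\int U_s\cdot R_b=\int U_b\cdot R_s$. So (\ref{R}) gives $\int\mathcal Q(\nabla V)\ge\frac c2J-C(H+Z)$. Now substitute $\phi\nabla u=\nabla V-(u-\bar u)\nabla\phi$ in $\mathcal Q$. The only error not bounded by $C\sqrt H\|\nabla_tV\|_2+CH$ is $\int c_\pm\phi_b\,V_s\cdot(u-\bar u)$. It is $O(H)$ after an integration by parts in $s$. Therefore
\begin{equation}\label{low}
\int\phi^2\mathcal Q(\nabla u)\ge\frac c4J-C(H+Z),\qquad\int\phi^2|\nabla_tu|^2\le C(J+H+Z).
\end{equation}

\step3 Use (\ref{st}) with $Y=\phi^2(s\partial_s+y\partial_y)$. The terms in which $\phi$ is not differentiated add up to $2\phi^2\mathcal Q(\nabla u)$. In the other terms use $|\phi_s|\le C|s|$, $|\phi_y|\le C|y|$ and $\int|y|\,d\mu\le CH$. We obtain
\[
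\int\phi^2\mathcal Q(\nabla u)=\int c_\pm(\phi^2)_b\,s|u_s|^2+O\big(H+\sqrt H\,\|\phi\nabla_tu\|_2\big).
\]
The first term on the right equals
\[
2\int_{y>0}(\beta\cdot\nabla_t\phi)\,s\,(u_s+\tilde u_s)\cdot\phi(u_s-\tilde u_s).
\]
By (\ref{poin}), (\ref{R}) and (\ref{refl}), it is at most $C\sqrt H\,(J+H+Z)^{1/2}$. Now (\ref{low}) gives $J\le C(H+Z)$, and then the theorem.
\end{proof}

\begin{theorem}\label{t:low}
For each $\delta>0$ the following holds for all sufficiently small $\epsilon_1>0$. Suppose that $E\le\epsilon_1$, $B_{2r}(x)\subset B_{1/8}$, and $\Theta(x,s)\le\epsilon_1$ for $r\le s\le\frac12$. Then $\nu(B_r(x))\le\delta X(x,2r)$.
\end{theorem}

\begin{proof}
Let $K$ be large, let $\lambda_1=\lambda/(C_0K)$, and let $\epsilon_1$ be much smaller than $\lambda_1$.

\step1 Take a ball from the definition of $\mathcal B$ that meets $B_r(x)$. Enlarge it concentrically to the largest radius $s\le\frac1{20}$ at which $\Theta\ge\lambda_1$. Then $s\le(\epsilon_1/\lambda_1)^{1/m}$. Moreover $s<r/100$, since otherwise $\Theta(x,r+2s)>\epsilon_1$. Choose disjoint enlarged balls $B^i$ such that each enlarged ball lies in some $5B^i$. We have $\Theta(10B^i)\le\lambda_1=\Theta(B^i)$. Applying Theorem \ref{t:ent}(i) on each $10B^i$ gives
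\[
\nu(B_r(x))\le\frac C{\log K}\sum_i\mu(B^i).
\]
It remains to prove $\sum_i\mu(B^i)\le CX(x,2r)$, with $C$ independent of $K$.

\step2 Rescale $B_r(x)$ to $B_1$, so that $\mu(B_2)\le C\epsilon_1$. Let $W$ be optimal for $X=X(0,2)$, and write $z=(t,\zeta)\in W\times W^\perp$. Take a cutoff $\psi\in C_c^\infty(B_2)$ equal to $1$ on $B_{3/2}$, and put
\[
f(t)=\int\psi^ne\,d\zeta,\qquad f_W(t)=\int\psi^n|\nabla^Wu|^2\,d\zeta .
\]
Use (\ref{st}) with $Y=\varphi(t)\psi^ne_j$, $e_j\in W$. This gives $\nabla f=\dv\mathcal X+G$ on $W$, where
\[
|\mathcal X|\le C\sqrt{ff_W},\qquad|G|\le C\int\psi^{n-1}e\,d\zeta .
\]
Thus $f=\mathcal R\mathcal X+\Delta^{-1}\dv G$, where $\mathcal R=\Delta^{-1}\dv\dv$.

Let $Mf$ be the uncentered maximal function. Let $\mathcal R^*\mathcal X=\sup_s|\eta_s*\mathcal R\mathcal X|$, where $\eta_s$ is a standard mollifier. The operator $\mathcal R^*$ is bounded on $L^2$ and of weak type $(1,1)$; see \cite[Chapter I]{St}. Since $\eta_s*|t|^{1-m}\le C|t|^{1-m}$,
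\[
Mf\le C\mathcal R^*\mathcal X+C|t|^{1-m}*|G| .
\]
By H\"older's inequality, $\int_{B_s(t)}|G|\le C(s^mMf(t))^{1-1/n}\epsilon_1^{1/n}$. Sum over dyadic $s\le1$, using $m<n$, and use $\|G\|_1\le C\epsilon_1$ for $s>1$. This bounds the last term by $C(Mf)^{1-1/n}\epsilon_1^{1/n}+C\epsilon_1$. Hence
\begin{equation}\label{Mf}
Mf\le C\mathcal R^*\mathcal X+C\epsilon_1\quad\text{a.e.}
\end{equation}

For a small constant $c$, the set $O=\{Mf>c\lambda_1\}$ contains the projections of all the $B^i$. We have $f\le c\lambda_1$ a.e.\ off $O$, and $\int_Of\le C\lambda_1|O|$ by the reverse weak type inequality. Therefore
\[
\|\mathcal X1_{W\setminus O}\|_2^2\le C\lambda_1X,\qquad\|\mathcal X1_O\|_1\le C(\lambda_1|O|X)^{1/2}.
\]
By (\ref{Mf}), $\lambda_1|O|\le CX+C(\lambda_1|O|X)^{1/2}$. So $\sum_i\mu(B^i)\le C\int_Of\le C\lambda_1|O|\le CX$.
\end{proof}

\section{Small energy regularity}

We now combine the preceding estimates.

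\begin{theorem}\label{t:eps}
In the setting of \S2 there is $\epsilon_0>0$ such that $E\le\epsilon_0$ implies $u\in C^{1,\alpha}(B_{1/16})$ for all $\alpha<1$.
\end{theorem}

\begin{proof}
Let $\epsilon_1$ be small and let $E$ be much smaller than $\epsilon_1$. Fix $r_0=1/(400\Lambda)$. For $x\in\Gamma\cap B_{1/16}$ put
\[
r(x)=\sup\big(\{0\}\cup\{r\le\tfrac12:\Theta(x,r)>\epsilon_1\}\big)\le(E/\epsilon_1)^{1/m}.
\]

\step1 For $r(x)<r\le r_0$, Theorem \ref{t:low}, Theorem \ref{t:cac} and Lemma \ref{l:Z} give
\begin{equation}\label{chain}
\nu(B_r(x))\le C\delta\,\nu(B_{4\Lambda r}(x))+C\delta\,H(x,4\Lambda r).
\end{equation}
Put
\[
I(x)=\int_{r(x)}^{r_0}\Theta(x,r)^{1/3}\nu(B_r(x))\,\frac{dr}{r^n}.
\]
Multiply (\ref{chain}) by $\Theta(x,r)^{1/3}\le C\Theta(x,4\Lambda r)^{1/3}$ and integrate. For a fixed small $\delta$ the first term on the right is absorbed. (If $r(x)=0$, start the integral at a positive radius and pass to the limit.) We get
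\[
I(x)\le CE^{4/3}+C\int_{r(x)}^{1/4}\Theta(x,r)^{1/3}H(x,r)\,\frac{dr}{r^n}.
\]
In this range $\Theta\le\epsilon_1\min\{1,\Theta/E\}$. So Theorem \ref{t:ent}(ii) yields
\begin{equation}\label{I}
\int_{|x|<1/16}I(x)\,dx\le C\epsilon_1^{1/3}E .
\end{equation}

\step2 By Theorem \ref{t:dec},
\[
D(x,\theta r)^2\le2\theta^{3/2}D(x,r)^2+C\,\Theta(x,r)^{1/3}r^{-m}\nu(B_r(x)).
\]
Integrate against $dr/r^2$. Since $2\theta^{1/2}\le\frac12$, we can absorb again and obtain
\begin{equation}\label{J}
\int_{r(x)}^{r_0}D(x,r)^2\,\frac{dr}{r^2}\le CE+CI(x).
\end{equation}

\step3 Let $\sigma\le r_0/2$ and $z=(x,y)\in B_\sigma$ with $y\ne0$. Suppose $2|y|>r(x)$. Then $z\notin\mathcal B$: if $z$ lay in a defining ball of radius $s$, we would have $s>|y|$ and $\Theta(x,2s)>\epsilon_1$. So (\ref{pt}) applies at $z$. By (\ref{I}) and (\ref{J}), such points carry energy at most $C(\sigma^{n-1}+\epsilon_1^{1/3})E$.

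If $2|y|\le r(x)$, then $z$ lies in $B_{r(x)}(x)$, where $\Theta=\epsilon_1$. These points are covered by Theorem \ref{t:ent}(i). Altogether
\[
\mu(B_\sigma)\le C\Big(\sigma^{n-1}+\epsilon_1^{1/3}+\frac1{\log(\epsilon_1/E)}\Big)E .
\]
Choosing $\sigma$, then $\epsilon_1$, and then $E$ small, we get $\Theta(0,\sigma)\le E/2$.

Iterate this at each $x\in\Gamma\cap B_{1/2}$. It follows that $\Theta(x,r)\le CE$ for all $r\le\frac12$. By (\ref{mono}), every ball in $B_{1/8}$ has $\Theta\le CE\le\lambda$, and Corollary \ref{c:reg} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\Sigma$ be the set of points that have no neighborhood on which (i) and (ii) hold. It is relatively closed. At $H^{n-2}$-almost every $z\in\Omega$ we have $\Theta(z,r)\to0$ as $r\to0$. If such a point is off $\Gamma$, it is not in $\Sigma$, by interior monotonicity and Corollary \ref{c:reg}. If it is on $\Gamma$ and $\omega(z)<1$, it is not in $\Sigma$ by Theorem \ref{t:eps}, because the change of variables in \S2 is bi-Lipschitz and piecewise $C^{1,1}$. Since $\omega=\frac12$ for $n=3$, we conclude that $H^{n-2}(\Sigma)=0$.
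\end{proof}

\section{Stationary harmonic maps with large singular sets}

This section proves Theorem \ref{thm2}. After a piecewise linear change of variables, $a=\diag(A_\pm,1)$ is constant on each side. Put $L=\dv(a\nabla\,\cdot)$. Since $\omega>1$, the matrices $A_\pm$ are not proportional. We name the sides so that $A_+-A_-$ has a positive eigenvalue.

Take an element of $\mathcal P$ with double eigenvalue $\omega$, and add $\frac{\omega-1}{2(d-1)}I$ to each of its two summands. We obtain positive definite $P_\pm$ such that $\tr(P_++P_-)$ is an eigenvalue of $P_++P_-$ of geometric multiplicity at least two. Put $S_\pm=2(\tr P_\pm)I-2P_\pm$. Then the range of $S_++S_-$ lies in a subspace $W\subset\Gamma$ of codimension two. Choose linear coordinates $x=(t,\xi)\in\R^{n-3}\times\R^2$ with $W=\{\xi=0\}$ and $A_-=I$. Let
\[
M=(\R/2\pi\mathbb Z)^{n-3}\times\R^2\times\R,\qquad K_r=\{|\xi|\le r,\ |y|\le r\}\subset M .
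\]
A function is \emph{piecewise smooth} if it is smooth on each closed side, and \emph{flat} if it vanishes to infinite order on $\Gamma$. We write $\mathbb T^k$ for a flat torus of large period. The building block is a solution that is localized near $W$.

\begin{prop}\label{p:sol}
There are a closed manifold $N_1$, a smooth metric $h_0$ on $\mathbb T^k\times N_1$, and a nonconstant stationary harmonic map $(u,q):M\to(\mathbb T^k\times N_1,h_0)$ of finite energy, with the following properties. Near $\{0\}\times N_1$ the metric is a product with flat first factor. Outside a compact set, $q$ is constant, and $u$ is a $C^1$, piecewise smooth solution of $Lu=0$ that decreases rapidly with all its derivatives.
\end{prop}

We need some notation for the proof. For a symmetric tensor field $G$ put
\[
T[G]^i_j=a^{lp}G_{lp}\delta^i_j-2a^{il}G_{lj}.
\]
As $n\ne2$, the map $G\mapsto T[G]$ is a linear bijection onto the endomorphisms that are self-adjoint for $a^{-1}$. The positive matrices $G_\pm=\diag(A_\pm^{-1}P_\pm,\tr P_\pm)$ satisfy $T[G_\pm]=\diag(S_\pm,0)$. Off $\Gamma$, a smooth map $u$ into a manifold with metric $h$ satisfies
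\begin{equation}\label{cons}
\dv T[u^*h]=-2h(\tau(u),\nabla u),
\end{equation}
where $\tau(u)$ is its tension field. A $C^1$, piecewise smooth map with $\tau(u)=0$ is stationary, since $Y\cdot\nabla u$ is then an admissible Lipschitz variation for smooth $Y$ tangent to $\Gamma$.

Let $\Phi$ be a field of $d\times d$ matrices on one side, self-adjoint for $A_\pm^{-1}$. It generates a self-adjoint, divergence free tensor $\mathcal S[\Phi]$ by
\[
\mathcal S^i_j=\partial_y^2\Phi^i_j,\qquad\mathcal S^n_j=-\partial_y\partial_i\Phi^i_j,\qquad\mathcal S^n_n=A_\pm^{jl}\partial_i\partial_l\Phi^i_j\qquad(i,j,l\le d).
\]
For $\eta>0$ let $\chi_\eta(y)\in[0,1]$ be a logarithmic cutoff: it equals $1$ near $0$, is supported in $|y|<\eta$, and satisfies $|y\chi_\eta'|+|y^2\chi_\eta''|\le\eta$. If $\Phi=O(y^2)$ has bounded support in $\xi$, then
\begin{equation}\label{logcut}
\mathcal S[\chi_\eta\Phi]=\chi_\eta\mathcal S[\Phi]+O(\eta),\qquad\mathcal S[\chi_\eta\Phi]^n_j=0\ \text{ on }\Gamma\quad(j\le n).
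\end{equation}
We also use a standard fact. A compactly supported smooth field in a convex open set, or in a closed half-space, is the divergence of a symmetric tensor field of the same kind exactly when it annihilates the Killing fields.

\begin{proof}[Proof of Proposition \ref{p:sol}]
\leavevmode

\step1 \emph{The linear part.} Let $\mathbb D$ be the unit disc. For $\zeta\in\mathbb Z^{n-3}\setminus\{0\}$ and $\sigma\in C_c^\infty(\mathbb D)$ consider
\[
V=\int_{\R^2}e^{i\zeta\cdot t+i\vartheta\cdot\xi-F_\pm|y|}\,\frac{\hat\sigma(\vartheta)}{F_++F_-}\,d\vartheta,\qquad F_\pm^2=A_\pm(\zeta,\vartheta)\cdot(\zeta,\vartheta).
\]
This function is continuous, piecewise smooth and rapidly decreasing. It solves $LV=0$ off $\Gamma$, and $V_y$ jumps only over the support of $\sigma$.

We claim that these functions have no common zero, separate points, and separate one-sided tangent vectors. Suppose that a value, a difference of two values, or a directional derivative vanishes for all $V$. For fixed $\zeta$ this functional has the form $\int p\,\hat\sigma$. Here $p$ is a sum of at most two terms $e^{i\vartheta\cdot\xi_j}p_j(\vartheta)$, with $p_j$ bounded and holomorphic in a region $|\mathrm{Im}\,\vartheta|<c(1+|\mathrm{Re}\,\vartheta|)$. So $\hat p$ is real analytic away from the $\xi_j$. As it vanishes on $\mathbb D$, it is supported at the $\xi_j$. Thus $p$ is a combination of the $e^{i\vartheta\cdot\xi_j}$ with constant coefficients.

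For values and their differences, $p\to0$ at infinity, so $p=0$. This is impossible for a single value. For a difference it forces the two points to coincide, since $A_\pm$ are not proportional. For the derivative along $(b,b_n)$, the function
\[
\big(i(\zeta,\vartheta)\cdot b\mp b_nF_\pm\big)e^{-F_\pm|y|}/(F_++F_-)
\]
is independent of $\vartheta$ for every $\zeta$. Letting $\vartheta\to\infty$ along opposite rays shows that its imaginary part vanishes, so $b=0$. Its real part then gives $b_n=0$, again because $A_\pm$ are not proportional. This proves the claim.

By compactness and decay, finitely many such $V$ form a map $U_0$ into a Euclidean space with the following properties. On $K_5$ it does not vanish, and it is an immersion on each closed side. If $z\in K_5$ and $z'\ne z$ both lie outside $K_2$, then $U_0(z)\ne U_0(z')$. The pullback $G_0$ of the Euclidean metric by $U_0$ is independent of $t$.

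\step2 \emph{The stress.} We have $\dv T[G_0]=0$ on each side. For $j\le d$ let $J_j$ be the jump of $T[G_0]^n_j$ across $\Gamma$; it is supported in $\mathbb D$. Integration in $y$ gives $J=\dv(\bar T_++\bar T_-)$, where $\bar T_\pm$ is rapidly decreasing and self-adjoint for $A_\pm^{-1}$. So $J$ annihilates $\mathfrak k_+\cap\mathfrak k_-$, where $\mathfrak k_\pm$ is the finite-dimensional space of $t$-independent Killing fields of $A_\pm^{-1}$. Hence $J$ is the sum of a field annihilating $\mathfrak k_+$ and one annihilating $\mathfrak k_-$. It follows that $J=\dv(S'_++S'_-)$, with $S'_\pm\in C_c^\infty(\mathbb D)$ self-adjoint for $A_\pm^{-1}$.

Let $\psi\in C_c^\infty(2\mathbb D)$ be a cutoff equal to $1$ on $\mathbb D$. Let $b(s)$ be smooth, vanish for $s\ge1$, and satisfy $b''=e^{-1/(1-s)}$ on $[0,1)$. Then $|b|,|b'|\le b''$. Define $G$ by
\[
T[G]=\epsilon^{3/2}T[G_0]+\mathcal S\Big[\epsilon^2b(|y|/\epsilon)\Big(\psi^2S_\pm+\frac{\epsilon^{1/2}}{b'(0)}S'_\pm\Big)\Big].
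\]
By the choice of $W$, $\dv(\psi^2(S_++S_-))=0$. So $T[G]^n_j$ is continuous across $\Gamma$ for $j\le d$. For small $\epsilon$ we have on $K_5$
\[
G=\epsilon^{3/2}G_0+b''(|y|/\epsilon)\big(\psi^2G_\pm+O(\epsilon^{1/2}\psi^2+\epsilon\psi+\epsilon^2)\big)\ge(c\epsilon^{3/2}-C\epsilon^2)I>0 .
\]
Replace $U_0$ by $\epsilon^{3/4}U_0$, so that $G=G_0$ outside $K_2$.

\step3 \emph{The metric on $\Gamma$.} The \emph{traction} of $G$ is the triple
\[
\big(T[G]^n_n(0+),\ T[G]^n_n(0-),\ (T[G]^n_j)_{j\le d}\big)
\]
on $\Gamma$. A single symmetric matrix $\hat G$, used on both sides and with tangential block $\hat G'$, has traction
\[
\big(\tr(A_+\hat G')-\hat G_{nn},\ \tr(A_-\hat G')-\hat G_{nn},\ (-2\hat G_{nj})_{j\le d}\big).
\]
This linear map is onto, because $A_+\ne A_-$. So there is a smooth field $\hat G$ on $\Gamma$ that has the same traction as $G$ and equals $G$ for $|\xi|\ge2$.

For positive definite $G'$, the positive matrix $G_*=\diag(G',\tr(A_+G'))$ has traction $(0,-c_*,0)$, where $c_*=\tr((A_+-A_-)G')$. Let $\varphi\in C_c^\infty(3\mathbb D)$ be nonnegative and large on $2\mathbb D$. Replacing $\hat G$ by $\hat G+\varphi G_*$ makes it positive on $\Gamma\cap K_5$. If $A_+-A_-$ is indefinite, we choose $G'$ with $c_*=0$, and the traction is unchanged. We assume this in Steps 4 and 5, where $N_1$ is a point.

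\step4 \emph{The map.} Let $\iota$ be a smooth embedding of $M$ in a Euclidean space. Take cutoffs $\varphi_0,\varphi_1$ supported in the interior of $K_3$, with $\varphi_0=1$ on $K_2$ and $\varphi_1>0$ on the support of $\varphi_0$. The map
\[
u=\big((1-\varphi_0)U_0,\ \varphi_1,\ \varphi_1\iota\big):M\to\R^k
\]
is $C^1$ and piecewise smooth. It embeds $K_5$, and $u(K_4)$ is disjoint from the closure of $u(M\setminus K_5)$, which contains $0$.

Choose a metric $h_1$ on $\R^k$, Euclidean outside a small neighborhood of $u(\Gamma\cap K_3)$, such that $u^*h_1=\hat G$ at points of $\Gamma$. On each side, the harmonic map equation determines all $y$-derivatives on $\Gamma$ from $u$ and $u_y$. By Borel's lemma we can therefore make $\tau(u)$ flat by a $C^1$-small change of $u$ inside $K_4$ that preserves $u$ and $u_y$ on $\Gamma$.

The tensor $\mathcal D=T[u^*h_1]-T[G]$ has zero traction and flat divergence. On each side let $\Phi=O(y^2)$ be such that $\partial_y^2\Phi$ is the tangential block of $\mathcal D$. Integrating the divergence equations in $y$ shows that $\mathcal D-\mathcal S[\Phi]$ is flat. Add $\mathcal S[\chi_\eta\Phi]$ to $T[G]$. By (\ref{logcut}), the new $G$ is $(1-\chi_\eta)G+\chi_\eta u^*h_1+O(\eta)$, so it is positive on $K_5$ for small $\eta$. The divergence of $T[G]$ is unchanged. Now $G-u^*h_1$ and $\tau(u)$ are flat and supported in $K_4$.

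\step5 \emph{The target metric.} On each side, extend the image of $K_5$ smoothly beyond $u(\Gamma)$. Take a thin tubular neighborhood with $h_1$-orthogonal fibers. Along the image, replace the inner product on the tangent space by $G$, keeping it orthogonal to the normal space. Extend this change with a cutoff in the fibers, and call the new metric $h_2$. Then $u^*h_2=G$, so the tension field $\tau_2$ of $u$ for $h_2$ is normal, by (\ref{cons}).

Put $e_G=a^{ij}G_{ij}$. Choose $f$ vanishing on the image, with $h_2$-gradient $2\tau_2/e_G$ there, and cut it off in the fibers. For $h_0=e^fh_2$ the tension field is $\tau_2-\frac12e_G\nabla f=0$.

All data in these corrections are flat, so we extend them by zero across $y=0$ in the tubular coordinates. The corrections are then smooth. Since $u$ is a $C^1$ embedding of $K_5$, they do not touch the image of the other side. They also avoid $u(M\setminus K_5)$ and $0$. Passing to a large torus completes the proof when $A_+-A_-$ is indefinite.

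\step6 \emph{The semidefinite case.} Now $c_*>0$, and we must lower $T[G]^n_n(0-)$ by $c_*\varphi$. We do so by means of singular points that exert a normal force on $\Gamma$.

Jiang, Li and Yu \cite[\S\S3--4, with a one-point singular set]{JLY} construct an $H^1$ map $q(\xi,y)$ from a neighborhood of $0\in\R^3$ to $S^2$ with the following properties. It is smooth off $0$, it is constant on $\{|\xi|\ge Cy^4\}$, and it maps each slice $y=\mathrm{const}\ne0$ onto $S^2$. Its tension field $\tau(q)$ and the divergence $\mathcal F$ of its stress $T_q$, computed off $0$, extend smoothly across $0$. In particular both are flat on $y=0$.

Keep this map for small $y<0$, make it constant for $y\ge0$, and contract it smoothly to that constant in $S^3\supset S^2$ further down. Then $\tau(q)$ and $\mathcal F$ are smooth, with compact support in $\{y\le0\}$. We claim that there is $\phi_0>0$ such that, for Lipschitz $Y$,
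\begin{equation}\label{force}
\int T_q:\nabla Y=-\int\mathcal F\cdot Y+\phi_0Y^3(0).
\end{equation}
Test $\dv T_q=\mathcal F$ with $\chi(y/r)^2(\xi,0)$, where $\chi$ is a cutoff supported in $y<0$ and equal to $1$ on $[-2,-1]$. As $|\xi|\le Cr^4$ on the relevant support, this gives $\int_{-2r<y<-r}|q_y|^2\le Cr^6$. The flux $\int(|\nabla_\xi q|^2-|q_y|^2)\,d\xi$ has bounded derivative in $y$, so it has a limit $\phi_0$ as $y\uparrow0$. Each slice has $\int|\nabla_\xi q|^2d\xi\ge8\pi$, so $\phi_0\ge8\pi$. Cutting $Y$ off in $-2r<y<-r$ and letting $r\to0$ gives (\ref{force}).

Let $\varphi_*(\xi)\ge0$ be a radial bump function, large on $\mathbb D$, and put $c_0=c_*\phi_0^{-1}\int\varphi_*$. By (\ref{force}), $\int\mathcal F\cdot Y=\phi_0Y^3(0)$ for Killing fields $Y$. So there is a smooth, compactly supported symmetric tensor $\mathcal S_*$ on $\{y\le0\}$ with $\dv\mathcal S_*=-c_0\mathcal F$, whose normal row on $y=0$ is $(0,0,-c_*\varphi_*)$. To see this, subtract $-c_*\varphi_*(\xi)\chi_\eta(y)\,e_3\otimes e_3$; what remains of the force annihilates the Killing fields. Extend $q$ and $\mathcal S_*$ independently of $t$, the latter by zero in the new components.

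Let $\xi_j$ be the points of $r\mathbb Z^2$ in $\frac94\mathbb D$. A subscript $j$ will denote composition with $((\xi-\xi_j)/r,\,y/r)$. In Step 3 take $\varphi=\sum_j(\varphi_*)_j$. On the lower side, add to $T[G]$ the tensor
\[
\sum_j(\mathcal S_*)_j+\mathcal S\big[\Lambda\,\chi_\eta(y)\,y^2\psi_1(\xi)S_-\big],
\]
where $\psi_1\in C_c^\infty(3\mathbb D)$ is a cutoff equal to $1$ on $\frac52\mathbb D$. The sum is bounded independently of $r$. By (\ref{logcut}), the last term adds $2\Lambda\chi_\eta\psi_1G_-+O(\Lambda\eta)$ to $G$. Choosing $\Lambda$ large, then $\eta$ small, and then $r$ small keeps $G$ positive. Now $G$ and $\hat G$ have the same traction, and $\dv T[G]$ is flat. Off $\Gamma$ it equals $-c_0r^2\sum_j\dv T_{q_j}$.

Carry out Steps 4 and 5, removing only the normal part of $\tau_2$. Let $N_1$ be the product of one sphere $S^3$ for each $j$, with points $(p_j)$. On $\mathbb T^k\times N_1$ use the metric
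\[
e^{f_1}h_0+c_0r^2\sum_jg_{S^3},\qquad f_1=\frac{2c_0r^2}{e_G}\sum_j\tau(q_j)\cdot p_j .
\]
Here the coefficients are extended constantly along the tubular fibers and then cut off. The function $f_1$ is smooth and vanishes along the map $(u,(q_j))$. It cancels the tension in the spheres, and it does not affect the normal tension of $u$. The total stress is divergence free off $\Gamma$, so the remaining tension vanishes by (\ref{cons}). The singular set has codimension three, hence zero capacity, so the map is weakly harmonic. It is stationary by (\ref{force}), since the last term there vanishes for fields tangent to $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We work in a cube $\mathcal Q$ centered at $0$ and containing $\Omega$, regarded as a subset of a large torus $\mathbb T^n$. The target is $N=\mathbb T^n\times\mathbb T^k\times N_1$, with coordinates $(X,v,p)$. We lift the map of Proposition \ref{p:sol} to $\R^n$.

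\step1 Fix a tube $\mathcal T=\{|(\xi-\xi_0,y)|<r\}$. Let $(u_\lambda,q_\lambda)$ be the map of Proposition \ref{p:sol}, dilated by a small factor $\lambda$ and centered on the axis of $\mathcal T$. Its energy in $\mathcal Q$ is $O(\lambda)$. On the shell $\mathcal T'=\{r/2<|(\xi-\xi_0,y)|<r\}$, the map $q_\lambda$ is constant, and $u_\lambda\to0$ with all one-sided derivatives as $\lambda\to0$.

Cut $u_\lambda$ off in a compact subshell. Then correct its $y$-derivatives of order at least two on $\Gamma$ by Borel's lemma. We obtain a map $v_\lambda$ that is $C^1$ and piecewise smooth on $\mathcal T'$, and for which $F=1_{\mathcal T'}Lv_\lambda$ is flat and supported in a compact subshell. Each Taylor coefficient of the correction tends to zero in $C^\infty$, and the tail of Borel's series can be made as small as we like. So, for any $j$, we can make the piecewise $C^j$ norm of $v_\lambda$ on $\mathcal T'$ arbitrarily small.

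On each side we solve $\dv T[G']=2F\cdot\nabla v_\lambda$ by integrating in $t_1$. Indeed, a symmetric tensor with prescribed divergence $\mathcal G$ is given by
\[
T^{1l}=T^{l1}=\int_0^{t_1}\mathcal G^l\quad(l\ne1),\qquad T^{11}=\int_0^{t_1}\Big(\mathcal G^1-\sum_{l\ne1}\partial_lT^{l1}\Big),
\]
with all other entries zero. The solution $G'$ is flat and supported in the shell. Put
\[
h'=G'_{il}(X)\,dX^idX^l+2\big(v-v_\lambda(X)\big)\cdot F(X)\,dX_n^2,
\]
multiplied by a fixed cutoff that equals $1$ for $X\in\mathcal Q$ and $v$ near $0$. By flatness $h'$ is smooth on $N$, and its $C^j$ norm is as small as we wish.

The map $z\mapsto(z,v_\lambda,q_\lambda)$ is stationary harmonic for $|dX|^2+h_0+h'$. Off the shell this holds because the metric is a product there and affine functions solve $Lv=0$. On the shell, the equation for $v$ is $Lv_\lambda=F$. The stress is divergence free by the choice of $G'$, so the equation for $X$ follows from (\ref{cons}).

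\step2 Choose discs in the $\xi$-plane with disjoint closures, dense union and small total area. Let $\mathcal T_j$ be the corresponding tubes. Carry out Step 1 in each $\mathcal T_j$, with $\sum_j\lambda_j<\infty$, with summable energies, and with $\|h'_j\|_{C^j}\le c\,2^{-j}$ for a small $c$. Then
\[
h=|dX|^2+h_0+\sum_jh'_j
\]
is a smooth metric on $N$. Define the map $z\mapsto(z,v,q)$ by the $j$th solution on $\mathcal T_j$, and by taking $(v,q)$ constant outside the tubes.

If only the first $J$ tubes are used, we get a stationary harmonic map for the corresponding partial sum of the metric. As $J\to\infty$, these maps converge strongly in $H^1$ and the metrics converge smoothly. So the limit is a stationary harmonic map into $(N,h)$.

Let $\Sigma=\Gamma\setminus\bigcup_j\mathcal T_j$. Every neighborhood of a point of $\Sigma$ meets the axes of infinitely many tubes, whose radii and periods tend to zero. It therefore contains rescaled copies of a fixed region on which the map of Proposition \ref{p:sol} is nonconstant. Hence the map is essentially discontinuous at every point of $\Sigma$. Finally, $H^{n-1}(\Gamma\setminus\Sigma)<\epsilon$ if the total area of the discs is small.
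\end{proof}

\end{document}
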